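\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,cite,enumitem}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\p{\partial}
\def\T{\mathcal{T}}
\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{Def}{Definition}

\title{Blow-up for all compactly supported data and the lifespan constant for generalized Tricomi equations of Glassey type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the equation
\[
u_{tt}-t^{2m}\Delta u=|u_t|^p,\qquad m\ge0,
\]
we prove that the only global classical solution with compactly supported data is zero whenever $1<p\le 1+\frac{2}{(m+1)(n-1)-m}$ (for every $p>1$ if $n=1$). No condition on the sign or size of the data is needed. For $m=0$ this extends John's three-dimensional theorem to every dimension, up to and including the Glassey exponent. For $n\ge2$ and all nonzero small data we bound the lifespan, with an explicit constant given by the maximum of the radiation field, and we show that weak solutions attain this constant. We also prove that the test function method is complete: up to arbitrarily small losses, a weak solution exists whenever no nonnegative test function forbids it.
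\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\T u:=u_{tt}-t^{2m}\Delta u=|u_t|^p\quad\text{in }[0,T)\times\R^n,\\
&u(0,x)=\e f(x),\quad u_t(0,x)=\e g(x),
\end{aligned}
\right.
\end{equation}
where $m\ge0$, $n\ge1$, $p>1$, $\e>0$, and the real functions $f,g$ are supported in a ball $\{|x|\le r\}$.

For $m=0$ this is a semilinear wave equation, whose critical power was conjectured by Glassey \cite{Gla} to be $p_G(n)=1+\frac2{n-1}$. The subject began with a theorem of John \cite{John81}: for $n=3$ and $p=2$, \emph{every} nonzero smooth solution with compactly supported data breaks down in finite time. Other dimensions were studied by Masuda \cite{Mas}, Schaeffer \cite{Sch}, Agemi \cite{Age} and Rammaha \cite{Ram}. Zhou \cite{Zhou} then obtained blow-up and lifespan estimates for all $n$ and $1<p\le p_G(n)$, under a positivity assumption on the data; see also Ikeda, Sobajima and Wakasa \cite{ISW}. Above $p_G(n)$, small global solutions are due to Hidano and Tsutaya \cite{HT} and Tzvetkov \cite{Tzv} for $n=2,3$, and to Hidano, Wang and Yokoyama \cite{HWY} in the radial case. A recent account is given in \cite{DLW}.

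For $m>0$, a blow-up result was found by Lucente and Palmieri \cite{LP}. Lai and Schiavone \cite{LS} reached the larger range $1<p\le p_T(n,m)$, where
\[
p_T(n,m):=1+\frac{2}{(m+1)(n-1)-m}\quad(n\ge2),\qquad p_T(1,m):=+\infty .
\]
They assume that $a(m)f+g$ is nonnegative and nonzero, for an explicit constant $a(m)>0$. They also bound the lifespan from above, and conjecture that their exponent and their bounds are optimal. Related results are in \cite{CLP,HH}.

To our knowledge, all blow-up theorems that cover the whole range $1<p\le p_T(n,m)$ in every dimension need some positivity of the data, even for $m=0$. We remove this restriction, and answer two further questions.

\begin{itemize}
\item John's theorem holds for all $n\ge1$, $m\ge0$ and $1<p\le p_T(n,m)$ (Theorem~\ref{thm1}).
\item For $n\ge2$, the lifespan bounds of \cite{Zhou,LS} hold for all nonzero data, provided the solutions are close to linear on bounded time intervals. The optimal constant is explicit (Theorem~\ref{thm2}). Constants of this kind were found by John \cite{John87} and H\"ormander \cite{Hor} for smooth nonlinearities and $m=0$; see also Godin \cite{God}.
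\item The inequality behind the test function method is necessary and, up to arbitrarily small losses, sufficient for weak solvability (Theorem~\ref{thm3}). This is a hyperbolic counterpart of the criterion of Baras and Pierre \cite{BP} for elliptic and parabolic problems.
\end{itemize}

As in \cite{John81}, we prove first that a global solution vanishes after a finite time, and then use backward uniqueness. John's argument uses the three-dimensional representation formula. We use instead the whole family of exponential test functions, of which \cite{YZ,LS} use a single average. Global existence forces an exact identity for each of them. Continued to imaginary exponents, these identities say that a certain positive measure has compact support. For Theorem~\ref{thm2} we take linear combinations of the same functions, with a time cut-off of the type introduced in \cite{LS}.

The existence statements rest on convex integration (see \cite{DS}), with concentrated building blocks in the spirit of \cite{BV,MS}. Qu and Zhang \cite{QZ} recently applied convex integration to a quadratic semilinear wave equation with coefficients of opposite signs. In \eqref{eq} the nonlinearity has one sign, so the error has to stay nonnegative throughout the iteration.

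\section{Main Results}

We use the notation $p'=p/(p-1)$ and
\begin{gather*}
\phi(t):=\frac{t^{m+1}}{m+1},\qquad \C_r:=\{(t,x):t\ge0,\ |x|\le r+\phi(t)\},\\
\nu:=\frac1{2(m+1)},\quad \mu:=\frac12-\nu,\quad a:=\nu^{2\nu}\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)},\quad d:=\frac{(m+1)(n-1)-m}2,\\
\Theta(t):=\int_1^t s^{-d(p-1)}\,ds .
\end{gather*}
The number $a$ is the constant $a(m)$ of \cite{LS}. The condition $p\le p_T(n,m)$ is equivalent to $\Theta(\infty)=\infty$.

\begin{Def}\label{def}
Let $f,g\in L^1(\R^n)$ be supported in $\{|x|\le r\}$. A weak solution of \eqref{eq} on $[0,T)$ in $\C_r$ is a function $u(t)=\e f+\int_0^tu_t(s)\,ds$, with $u_t\in L^p_{\rm loc}([0,T)\times\R^n)$ supported in $\C_r$, such that
\begin{equation}\label{weak}
\e\int g\,\Psi(0,x)\,dx+\iint|u_t|^p\Psi\,dxdt=-\iint\big(u_t\Psi_t+t^{2m}u\,\Delta\Psi\big)\,dxdt
\end{equation}
for all $\Psi\in C_0^\infty([0,T)\times\R^n)$. It is a weak supersolution if instead \eqref{weak} holds with $\le$ for all such $\Psi\ge0$.
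\end{Def}

The energy solutions of \cite[Theorem 1]{LS} are weak solutions in this sense.

\begin{thm}\label{thm1}
Let $n\ge1$, $m\ge0$, $1<p\le p_T(n,m)$ and $\e>0$. Let $u$ be a weak solution of \eqref{eq} on $[0,\infty)$ in $\C_r$.
\begin{enumerate}[label=(\roman*)]
\item We have $u=0$ for $|x|+\phi(t)>r$, and $\iint|u_t|^p\,dxdt=-\e\int g\,dx$.
\item If $u_t$ is locally bounded on $(0,\infty)\times\R^n$, then $u=0$ and $f=g=0$.
\end{enumerate}
In particular, the only solution of \eqref{eq} in $C^2([0,\infty)\times\R^n)$ with compactly supported data is $u=0$.
\end{thm}

\begin{rem}
The proof of (i) uses only that $\T u$ is a locally integrable function with $\T u\ge|u_t|^p$. Hence the vanishing statement also holds, for example, for the nonlinearity $|u_t|^p+|u|^q$. Corollary~\ref{cor} below shows that (i) fails for $p>p_T(n,m)$, and that (ii) fails for general weak solutions.
\end{rem}

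Now let $n\ge2$ and $f,g\in C_0^\infty(\R^n)$. For $\omega\in S^{n-1}$ put $\mathcal Rg(\sigma,\omega):=\int_{x\cdot\omega=-\sigma}g\,dS$. Let $\p_\sigma^{\alpha}$ be the Riemann--Liouville derivative with base point $-\infty$. We define the \emph{radiation field}
\[
V:=\frac b2\Big(\p_\sigma^{\alpha}\mathcal Rg+a\,\p_\sigma^{\alpha+2\nu}\mathcal Rf\Big),\qquad
\alpha:=\frac{n-1}2+\mu,\qquad
b:=\frac{(m+1)^{\frac{n-1}2-\mu}\,\Gamma(\nu)}{2^\mu\sqrt\pi\,(2\pi)^{\frac{n-1}2}} .
\]
It is smooth, it vanishes for $\sigma\le-r$, and it is $O(\sigma^{-1-\alpha})$ as $\sigma\to\infty$. Its Laplace transform is
\begin{equation}\label{LapV}
\int_\R V(\sigma,\omega)e^{-\l\sigma}d\sigma=\frac b2\,\l^\alpha\int(g+a\l^{2\nu}f)e^{\l x\cdot\omega}dx,\qquad\l>0 .
\end{equation}
Lemma~\ref{lem:rad} shows that $V$ is the asymptotic profile of $t^d\p_tu$ for the linear equation.

\begin{thm}\label{thm2}
Let $n\ge2$, $m\ge0$, $1<p\le p_T(n,m)$, and let $f,g\in C_0^\infty(\R^n)$ be supported in $\{|x|\le r\}$ and not both zero. Then $V_*:=\max V$ is positive. Set
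\[
L_*:=\frac{2}{(p-1)V_*^{\,p-1}} .
\]
\begin{enumerate}[label=(\roman*)]
\item Let $u_\e$ be weak solutions of \eqref{eq} on $[0,T_\e)$ in $\C_r$ such that, for each fixed $t_0$,
\begin{equation}\label{P}
\int_0^{\min\{t_0,T_\e\}}\!\!\int|\p_tu_\e|^p\,dxdt=o(\e)\qquad\text{as }\e\to0 .
\end{equation}
Then
\begin{equation}\label{life}
\limsup_{\e\to0}\ \e^{p-1}\Theta(T_\e)\le L_* .
\end{equation}
\item For every $r'>r$ there is a family of weak solutions in $\C_{r'}$ which satisfies \eqref{P} and has $\e^{p-1}\Theta(T_\e)\to L_*$.
\end{enumerate}
\end{thm}

With $\gamma_T:=2-2d(p-1)$, estimate \eqref{life} reads
\[
\begin{aligned}
&\limsup_{\e\to0}\ \e^{\frac{2(p-1)}{\gamma_T}}\,T_\e\le\Big(\frac{\gamma_T}{(p-1)V_*^{\,p-1}}\Big)^{2/\gamma_T}&&\text{if }p<p_T(n,m),\\
&\limsup_{\e\to0}\ \e^{p-1}\log T_\e\le\frac{2}{(p-1)V_*^{\,p-1}}&&\text{if }p=p_T(n,m).
\end{aligned}
\]

\begin{rem}
Condition \eqref{P} holds whenever $\p_tu_\e=O(\e)$ in $L^p$ on bounded time intervals, which is what the usual contraction arguments give. For $m=0$ it also follows, by the energy inequality, if $\p_tu_\e$ is bounded on such intervals uniformly in $\e$. It cannot be dropped, by Corollary~\ref{cor}.
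\end{rem}

For a test function $\Psi\ge0$ define
\begin{gather*}
\D\Psi:=-\Psi_t-\int_t^Ts^{2m}\Delta\Psi(s,\cdot)\,ds,\qquad
\mathcal I(\Psi):=\int g\,\Psi(0,x)\,dx+\iint t^{2m}f\,\Delta\Psi\,dxdt,\\
\mathcal J_r(\Psi):=\iint_{\C_r}\sup_{v\in\R}\big(v\,\D\Psi-|v|^p\Psi\big)\,dxdt\in[0,\infty].
\end{gather*}
Where $\Psi>0$, the last integrand equals $C_p|\D\Psi|^{p'}\Psi^{1-p'}$ with $C_p:=(p-1)p^{-p'}$.

\begin{thm}\label{thm3}
Let $n\ge2$, $m\ge0$, $p>1$, $\e>0$ and $T<\infty$, and let $f,g\in C_0^\infty(\R^n)$ be supported in $\{|x|\le r\}$. If \eqref{eq} has a weak solution on $[0,T)$ in $\C_r$, then
\begin{equation}\label{crit}
\e\,\mathcal I(\Psi)\le\mathcal J_r(\Psi)\qquad\text{for all }0\le\Psi\in C_0^\infty([0,T)\times\R^n).
\end{equation}
Conversely, suppose that \eqref{crit} holds. Then for all $\e'\in(0,\e)$, $T'<T$ and $r'>r$ there is a weak solution on $[0,T')$ in $\C_{r'}$ with data $(\e'f,\e'g)$.
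\end{thm}

\begin{rem}
The solutions in Theorem~\ref{thm2}(ii) and Theorem~\ref{thm3} are rough, and no uniqueness is claimed. We show that they have finite energy only when $p>2$. Thus the optimality of the lifespan conjectured in \cite{LS} is obtained here in the class of Definition~\ref{def}. We do not prove that classical solutions attain $L_*$.
\end{rem}

\section{Blow-up for arbitrary data}

Let $K_\nu$ be the modified Bessel function of the second kind. For $\l>0$ set
\[
\K(z):=\frac2{\Gamma(\nu)}\Big(\frac z2\Big)^\nu K_\nu(z),\qquad k_\l(t):=\K(\l\phi(t)).
\]
By Appendix~\ref{appA}, the function $k=k_\l$ is positive and decreasing, and
\begin{gather}
k''=\l^2t^{2m}k,\qquad k(0)=1,\qquad k'(0)=-a\l^{2\nu},\label{k1}\\
k\sim c_*(\l\phi)^{-\mu}e^{-\l\phi},\qquad k'\sim-\l t^mk\qquad(t\to\infty),\label{k2}
\end{gather}
where $c_*:=2^\mu\sqrt\pi/\Gamma(\nu)$.

Let $u$ be a weak solution and put $F:=|u_t|^p$. For a smooth $\varphi(x)$ with $\Delta\varphi=\l^2\varphi$, define $M(t):=\int u\varphi\,dx$ and $N(t):=\int F\varphi\,dx$. Since $u$ is supported in $\C_r$, we may use $\psi(t)\varphi(x)$ in \eqref{weak}. It follows that $M\in W^{2,1}_{\rm loc}$ and
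\begin{equation}\label{ode}
M''=\l^2t^{2m}M+N,\qquad M(0)=\e\int f\varphi\,dx,\qquad M'(0)=\e\int g\varphi\,dx .
\end{equation}
The Wronskian $W:=kM'-k'M$ satisfies
\begin{equation}\label{W}
W'=kN,\qquad W(0)=\e\int(g+a\l^{2\nu}f)\varphi\,dx .
\end{equation}
Integrating $(M/k)'=W/k^2$, we find
\begin{equation}\label{kM}
kM'=W+kk'M(0)-k|k'|\int_0^t\frac{W(s)}{k(s)^2}\,ds .
\end{equation}
By \eqref{k1}, \eqref{k2} and l'H\^opital's rule, $kk'\to0$ and $k|k'|\int_0^tk^{-2}ds\to\frac12$. Therefore
\begin{equation}\label{half}
kM'\to\tfrac12W(\infty)\quad\text{whenever $W$ has a finite limit at infinity.}
\end{equation}

\begin{lem}\label{lem:id}
Under the assumptions of Theorem~\ref{thm1}, for all $\l>0$ and $\omega\in S^{n-1}$,
\begin{equation}\label{id}
\iint F(t,x)\,\K(\l\phi(t))\,e^{\l x\cdot\omega}\,dxdt=-\e\int(g+a\l^{2\nu}f)e^{\l x\cdot\omega}\,dx .
\end{equation}
\end{lem}

\begin{proof}
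Take $\varphi=e^{\l x\cdot\omega}$. Then $W$ is nondecreasing, and \eqref{id} says that $W(\infty)=0$.

For $\rho\ge1$ we have $\int_{|x|\le\rho}\varphi\,dx\le C\rho^{\frac{n-1}2}e^{\l\rho}$. By \eqref{k2}, this gives $k\int_{|x|\le r+\phi}\varphi\,dx\le Ct^d$ for large $t$. H\"older's inequality then yields
\begin{equation}\label{Hold}
W'\ge c\,t^{-d(p-1)}|kM'|^p\qquad\text{for large }t.
\end{equation}

Suppose that $W(\infty)\in(0,\infty]$. Since $W(s)\le W(t)$ for $s\le t$, formula \eqref{kM} gives $kM'\ge W/4>0$ for large $t$. Hence $(W^{1-p})'\le-c\,\Theta'$, which is impossible because $\Theta(\infty)=\infty$.

Suppose that $W(\infty)<0$. Then \eqref{half} and \eqref{Hold} give $W'\ge c\,\Theta'$ for large $t$. Hence $W\to+\infty$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
(i) Letting $\l\to0$ in \eqref{id}, Fatou's lemma shows that $F$ is integrable. By \eqref{A2}, for $\operatorname{Re}\l\ge0$ and $(t,x)\in\C_r$,
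\[
|\K(\l\phi)e^{\l x\cdot\omega}|\le e^{(x\cdot\omega-\phi)\operatorname{Re}\l}\le e^{r\operatorname{Re}\l}.
\]
So both sides of \eqref{id} are holomorphic for $\operatorname{Re}\l>0$ and continuous for $\operatorname{Re}\l\ge0$, and \eqref{id} holds in the closed half-plane. At $\l=0$ it gives $\iint F=-\e\int g$.

Let $s>0$. We write \eqref{id} at $(\l,\omega)$ equal to $(is,\omega)$ and to $(-is,-\omega)$. The exponential is the same in both cases. With the even entire functions $\mathcal A,\mathcal B$ of \eqref{A1}, we obtain
\[
\iint F\Big[\mathcal A(is\phi)-e^{\pm i\pi\nu}(s\phi)^{2\nu}\mathcal B(is\phi)\Big]e^{isx\cdot\omega}dxdt
=-\e\int\big(g+ae^{\pm i\pi\nu}s^{2\nu}f\big)e^{isx\cdot\omega}dx .
\]
Multiply these identities by $e^{\mp i\pi\nu}$ and subtract. The terms containing $\mathcal B$ and $f$ cancel. Since $\sin\pi\nu\ne0$, formula \eqref{A3} gives
\[
\iint\!\!\int_{[-1,1]}e^{is(x\cdot\omega+\tau\phi(t))}\,d\pi_0(\tau)\,F(t,x)\,dxdt=-\e\int g(x)\,e^{isx\cdot\omega}dx .
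\]
By conjugation and continuity this holds for all real $s$.

The left side is the Fourier transform of a finite \emph{positive} measure on $\R$, namely the image of $F\,dxdt\otimes\pi_0$ under the map $(t,x,\tau)\mapsto x\cdot\omega+\tau\phi(t)$. The right side is the Fourier transform of a measure supported in $[-r,r]$. The two measures coincide. Since $1\in\supp\pi_0$, we conclude that $F=0$ almost everywhere on $\{x\cdot\omega+\phi(t)>r\}$. Using a countable dense set of directions, we get $F=0$, hence $u_t=0$, on $\{|x|+\phi(t)>r\}$.

Let $\phi(t_r)=r$. For $t>t_r$ the function $u$ is independent of $t$, harmonic and compactly supported, so it vanishes. Integrating $u_t$ backward in time proves (i).

(ii) The energy $\|u_t\|_{L^2}^2+t^{2m}\|\nabla u\|_{L^2}^2$ has derivative at least $2\int Fu_t\,dx$, and it vanishes for $t>t_r$. After mollifying in $x$ to justify this, we find for almost every $t>0$
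\[
\|u_t(t)\|_{L^2}\le\int_t^{\infty}\|F(s)\|_{L^2}\,ds\le\int_t^{\infty}\|u_t(s)\|_{L^\infty}^{p-1}\|u_t(s)\|_{L^2}\,ds .
\]
Gronwall's lemma gives $u_t=0$. Then $u=0$ and $f=0$ by (i), and $g=0$ by \eqref{weak}.

It remains to check that a $C^2$ solution is supported in $\C_r$. Let $(t_0,x_0)\notin\C_r$. The data vanish on the base of the backward cone $\{|x-x_0|\le\phi(t_0)-\phi(t)\}$. On this cone $|u_{tt}|\le Ct^{2m}+C|u_t|$, so $u_t=O(t^{2m+1})$ and $\nabla u=o(1)$ as $t\to0$. The energy $E(t)$ on the sections of the cone is therefore $o(t^{2m})$. It also satisfies $E'\le(2m/t+C)E$. Hence $E=0$, and $u$ vanishes on the cone.
\end{proof}

\section{Lifespan estimate via a test function method}

From now on $n\ge2$, so that $d>0$ and $\alpha>0$. We write $\sigma:=\phi(t)-|x|$ and $\theta:=x/|x|$. Fix a positive continuous function $\beta$ on $S^{n-1}$. For integers $j\ge1$ put
\[
\varphi_j(x):=b\,j^\alpha\int_{S^{n-1}}\beta(\omega)e^{jx\cdot\omega}d\omega,\qquad\Psi_j(t,x):=k_j(t)\varphi_j(x).
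\]
By \eqref{LapV},
\begin{equation}\label{data}
\int(g+aj^{2\nu}f)\varphi_j\,dx=2\int_{S^{n-1}}\!\int_{-r}^\infty V(\sigma,\omega)e^{-j\sigma}\beta(\omega)\,d\sigma d\omega .
\end{equation}

\begin{lem}\label{lem:Psi}
As $t\to\infty$:
\begin{enumerate}[label=(\roman*)]
\item $t^{-d}|x|^{n-1}\Psi_j\to e^{-j\sigma}\beta(\theta)$ uniformly for bounded $\sigma$, and the left side is at most $Ce^{-j\sigma}$ on $\C_r\cap\{t\ge1\}$;
\item $\Psi_j/\Psi_1-e^{-(j-1)\sigma}\to0$ uniformly on the sections of $\C_r$.
\end{enumerate}
\end{lem}

\begin{proof}
Laplace's method gives
\[
\int_{S^{n-1}}\beta(\omega) e^{jx\cdot\omega}d\omega\sim\Big(\frac{2\pi}{j|x|}\Big)^{\frac{n-1}2}e^{j|x|}\beta(\theta)\qquad(|x|\to\infty),
\]
and the left side is at most $C|x|^{-\frac{n-1}2}e^{j|x|}$ for all $x\neq0$. Now (i) follows from \eqref{k2}, the value of $b$, and $t^d=((m+1)\phi)^{\frac{n-1}2-\mu}$.

For bounded $\sigma$, (ii) follows from (i). For large $\sigma$ and $j\ge2$ we use $\varphi_j\le Ce^{(j-1)|x|}\varphi_1$ and $k_j\le Ce^{-(j-1)\phi}k_1$. They give $0<\Psi_j/\Psi_1\le Ce^{-(j-1)\sigma}$.
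\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(i)]
We first show that $V_*>0$. Letting $\l\to0$ in \eqref{LapV} gives $\int V\,d\sigma=0$, so it suffices to see that $V\not\equiv0$. If $V\equiv0$, we continue the right side of \eqref{LapV} to $(is,\omega)$ and $(-is,-\omega)$, as before. This gives $\widehat g(\xi)+ae^{\pm i\pi\nu}|\xi|^{2\nu}\widehat f(\xi)=0$ for both signs, so $f=g=0$.

\emph{Choice of the test function.} Let $Q(X)=\sum_{j=1}^Jq_jX^{j-1}$ be a polynomial which is positive on $[0,e^r]$. Define
\[
\Psi:=\sum_jq_j\Psi_j,\qquad\widetilde\Psi:=\sum_jq_j\,\frac{-k_j'}{j^2t^mk_j}\,\Psi_j .
\]
By Lemma~\ref{lem:Psi}(ii) and \eqref{k2}, uniformly on $\C_r$ as $t\to\infty$,
\[
\frac{\Psi}{\Psi_1}=Q(e^{-\sigma})+o(1),\qquad\frac{\widetilde\Psi}{\Psi_1}=\int_0^1Q(se^{-\sigma})\,ds+o(1).
\]
Hence there is $t_0\ge1$ such that $0<\widetilde\Psi\le C\Psi$ on $\C_r\cap\{t\ge t_0\}$.

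Let $I$ be the total mass of the measure $e^{-\sigma}Q(e^{-\sigma})\beta(\omega)\,d\sigma d\omega$ on $[-r,\infty)\times S^{n-1}$, and let $\langle V\rangle$ be the mean of $V$ with respect to it. By Lemma~\ref{lem:Psi}(i),
\begin{equation}\label{mass}
\int_{|x|\le r+\phi(t)}\Psi\,dx=(I+o(1))\,t^d .
\end{equation}
In the variable $X=e^{-\sigma}$ the measure is $Q(X)\beta(\omega)\,dXd\omega$. So, by the Weierstrass theorem, $Q$ and $\beta$ can be chosen to make $\langle V\rangle$ arbitrarily close to $V_*$.

Suppose that $\e^{p-1}\Theta(T_\e)>L>0$ along a sequence $\e\to0$. We must show that $L\le L_*$. Define $T<T_\e$ by $\Theta(T)=L\e^{1-p}$. Let $Y$ be smooth and nonincreasing, with $Y=1$ on $(-\infty,s_0]$ and $Y=0$ on $[1-s_0,\infty)$ for some $s_0>0$. Set
\[
Z:=Y^{2p'},\qquad\zeta(t):=Z\big(\Theta(t)/\Theta(T)\big).
\]
Then $(|Z'|+|Z''|)^{p'}\le CZ^{p'-1}$. Moreover $\zeta=1$ up to a time that tends to infinity as $\e\to0$.

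\emph{The basic identity.} Write \eqref{ode} for $u=u_\e$, $\varphi=\varphi_j$ and $\l=j$, and multiply it by
\[
\psi_j:=\zeta k_j+\frac{\zeta'k_j'}{j^2t^{2m}} .
\]
Since $j^2t^{2m}\psi_j=(\zeta k_j')'$, integration by parts gives
\[
W(0)+\int N\psi_j\,dt=\int M'(\zeta k_j'-\psi_j')\,dt=\int M'\Big(-2\zeta'k_j-(t^{-2m}\zeta')'\,\frac{k_j'}{j^2}\Big)dt .
\]
Summing with the weights $q_j$ and using \eqref{data}, we obtain
\begin{equation}\label{basic}
2\e I\langle V\rangle+\iint|u_t|^p\big(\zeta\Psi-t^{-m}\zeta'\widetilde\Psi\big)\,dxdt=\iint u_t\,D\,dxdt,
\end{equation}
where $D:=-2\zeta'\Psi+t^m(t^{-2m}\zeta')'\,\widetilde\Psi$.

\emph{Estimates.} On the left of \eqref{basic}, the region $t\le t_0$ contributes $o(\e)$ by \eqref{P}. The term containing $\zeta'$ is nonnegative. On $\C_r$ we have, as $\e\to0$,
\[
|D|\le\frac{t^{-d(p-1)}}{\Theta(T)}\Big(2|Z'|+o(1)\big(|Z'|+|Z''|\big)\Big)\Psi .
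\]
For $t\ge t_0$, Young's inequality gives $u_tD-|u_t|^p\zeta\Psi\le C_p|D|^{p'}(\zeta\Psi)^{1-p'}$. We integrate this, using \eqref{mass} and the change of variable $s=\Theta(t)/\Theta(T)$. The result is
\[
2\e I\langle V\rangle-o(\e)\le\Big(2^{p'}C_p\,I\int_0^1|Z'|^{p'}Z^{1-p'}ds+o(1)\Big)\Theta(T)^{1-p'} .
\]
Here $\Theta(T)^{1-p'}=L^{1-p'}\e$, so we may divide by $\e$ and let $\e\to0$.

The last integral equals $(p')^{p'}\int_0^1|(Y^2)'|^{p'}ds$. It tends to $(p')^{p'}$ when $Y^2$ approaches $1-s$ in $W^{1,p'}(0,1)$. Since $C_p(p')^{p'}=(p-1)^{1-p'}$, we conclude that
\[
\langle V\rangle\le\Big(\frac{2}{(p-1)L}\Big)^{\frac1{p-1}} .
\]
Letting $\langle V\rangle\to V_*$ gives $L\le L_*$.
\end{proof}

\section{From supersolutions to solutions}

In this section $n\ge2$, and $p>1$ is arbitrary.

\begin{prop}\label{prop}
Let $0<T\le\infty$. Let $u\in C^2([0,T)\times\R^n)$ be supported in $\C_r$ and satisfy $R:=\T u-|u_t|^p\ge0$. Let $\eta$ be positive and continuous on $[0,T)$. Then there is a weak solution $\widetilde u$ on $[0,T)$ in $\C_r$, with the same data as $u$, such that $\widetilde u=u$ where $R=0$, $|\widetilde u-u|\le\eta(t)$, and
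\begin{equation}\label{Lp}
\int_0^{t_0}\!\!\int|\widetilde u_t|^p\,dxdt\le C(p)\int_0^{\min\{t_0+1,T\}}\!\!\int\T u\,dxdt\qquad(t_0<T).
\end{equation}
If $p>2$, then also $\widetilde u_t,\ t^m\nabla\widetilde u\in C([0,T);L^2)$.
\end{prop}

The proof iterates the following step.

\begin{lem}\label{lem:step}
There is $c_p\in(0,1)$ with the following property. Let $\Omega\subset(0,\infty)\times\R^n$ be bounded and open, let $v$ and $R>0$ be bounded and continuous on $\Omega$, and let $\eta>0$. Then there is $w\in C_0^\infty(\Omega)$, with $|w|\le\eta$, such that
\[
R':=R+\T w-|v+w_t|^p+|v|^p
\]
satisfies
\[
R'>0,\qquad\iint_\Omega R'\le(1-c_p)\iint_\Omega R,\qquad\iint_\Omega|w_t|^p\le\iint_\Omega R .
\]
If $p>2$, we can also require $\sup_t\big(\|w_t\|_{L^2}+\|t^m\nabla w\|_{L^2}\big)\le\eta$.
\end{lem}

\begin{proof}
Choose $0\le h\in C_0^\infty(\Omega)$ with $h^p\le R/2$ and $\iint h^p\ge\frac13\iint R$. Choose $0\le\chi\in C_0^\infty(\Omega)$ equal to $1$ on $\supp h$. Let $\psi\ge0$ be a smooth $1$-periodic function with $\langle\psi^p\rangle=1$, where $\langle\cdot\rangle$ denotes the mean over a period. We may assume that all positive powers of $h$ and $\psi$ are smooth: if necessary, replace $h$ by $he^{-\epsilon/h}$ with $\epsilon$ small, and treat $\psi$ likewise. By concentrating $\psi$, we can make $\langle\psi^q\rangle$ as small as we wish for finitely many $q\in(0,p)$.

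We use two large frequencies, choosing $N_1$ first and then $N_2$. Below, $\psi$ is evaluated at $N_1x_2$. Put
\[
S:=N_2(x_1-\phi(t)),\qquad w_1:=-\frac{h\,\psi}{N_2\,t^m}\sin S,\qquad B:=h\psi\cos S .
\]
The phase $x_1-\phi(t)$ is characteristic for $\T$ and does not depend on $x_2$. Hence, uniformly and up to errors $O(1/N_2)$ for fixed $N_1$,
\[
\p_tw_1=B,\qquad t^m\nabla w_1=-Be_1,\qquad\T w_1=\Big(2h_t+2t^mh_{x_1}-\frac mt h\Big)\psi\cos S .
\]
We also have $\big||v+B|^p-|v|^p-|B|^p\big|\le C(|v|^{p-1}|B|+|v||B|^{p-1})$. So there is a constant $C_1$, independent of $\psi$, $N_1$ and $N_2$, such that
\begin{equation}\label{maj}
|\T w_1|+\big||v+B|^p-|v|^p-|B|^p\big|\le C_1\chi\,(\psi+\psi^{p-1})+O(1/N_2).
\end{equation}
Define
\[
G(t,x,y):=h^p\psi(y)^p+C_1\chi\,\big(\psi(y)+\psi(y)^{p-1}\big).
\]
If $\psi$ is concentrated enough, then $\langle G\rangle\le\frac34R$.

Let $H(t,x,y)$ be the periodic solution of $\p_y^2H=G-\langle G\rangle$ with mean zero, and put
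\[
w_2:=-N_1^{-2}t^{-2m}H(t,x,N_1x_2),\qquad w:=w_1+w_2 .
\]
The function $w_2$ and its first derivatives are $O(1/N_1)$, and
\[
\T w_2=G(t,x,N_1x_2)-\langle G\rangle+O(1/N_1).
\]
By \eqref{maj} and $|B|^p\le h^p\psi^p$, we get $R'\ge R-\langle G\rangle-o(1)\ge R/4-o(1)$ on the compact set $\supp\chi$. Elsewhere $R'=R$. Thus $R'>0$ for large $N_1$ and $N_2$.

Since $\iint\T w=0$, estimate \eqref{maj} also gives
\[
\iint R'\le\iint R-\iint|B|^p+C_1\langle\psi+\psi^{p-1}\rangle\iint\chi+o(1).
\]
Moreover $\iint|B|^p\to\langle|\cos|^p\rangle\iint h^p$. For concentrated $\psi$, both integral bounds follow with $c_p:=\frac14\langle|\cos|^p\rangle$. Finally, if $p>2$, the supremum in the statement is at most $C\langle\psi^2\rangle^{1/2}+o(1)$, with $C$ depending only on $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Split $[0,T)$ into a locally finite family of compact intervals of length at most $1$. For each of them, let $\Omega$ be the part of $\{R>0\}$ lying over its interior.

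Starting from $v=u_t$ and $R$, apply Lemma~\ref{lem:step} repeatedly, each time replacing $(v,R)$ by $(v+w_t,R')$. We obtain functions $w^{(i)}\in C_0^\infty(\Omega)$. The sum of their uniform norms is as small as we wish, and
\[
\|\p_tw^{(i)}\|_{L^p}^p\le(1-c_p)^{i-1}\iint_\Omega R .
\]
The errors $R'$ tend to zero in $L^1(\Omega)$.

Add all these functions to $u$, over all intervals, and call the sum $\widetilde u$. The time derivatives converge in $L^p_{\rm loc}([0,T)\times\R^n)$, so \eqref{weak} holds in the limit. Estimate \eqref{Lp} follows from $|u_t|^p+R=\T u$. The last assertion follows from the last assertion of the lemma.
\end{proof}

Next we construct a supersolution which absorbs small errors.

\begin{lem}\label{lem:bar}
Let $r'>r$ and $L>0$. For small $\delta>0$ put $T_\delta:=\sup\{t:\delta\Theta(t)\le L\}$. There is $U\in C^2([0,T_\delta)\times\R^n)$, supported in $\C_{r'}$ and with zero data, such that $U(t,0)>0$ for $t>0$ and
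\begin{align}
\T U&\ge c\,\delta\,|U_t|^p&&\text{everywhere},\label{b1}\\
\T U&\ge c\,\delta(1+t)^{-dp}+c\,(1+t)^{-d-m-2}&&\text{on }\C_r .\label{b2}
\end{align}
Here $c>0$ is independent of $\delta$. On bounded time intervals, $\T U$ is bounded uniformly in $\delta$.
\end{lem}

\begin{proof}
Put
\[
\ell:=\frac{r'-r}3,\quad\rho:=r+2\ell+\phi(t),\quad z:=\frac{|x|^2}{\rho^2},\quad A:=\frac{t^{m+1}}\rho,\quad\kappa_0:=-\frac m2-\frac{n-3}2A .
\]
Consider $U_0:=y(t)(1-z)_+$, and write $\kappa:=ty'/y$. The surface $z=1$ is characteristic, so $\T U_0$ has no singular part there. For $z<1$ a direct computation gives
\begin{align*}
\p_tU_0&=\frac yt\big[(1-z)\kappa+2zA\big],\\
\T U_0&=\frac y{t^2}\big[(1-z)(t\kappa'+\kappa^2-\kappa+2nA^2)+4zA(\kappa-\kappa_0)\big].
\end{align*}

The function $A$ increases to $m+1$. Also $\kappa_0\le\frac12$, $\kappa_0=1-d+O(t^{-m-1})$ and $t\kappa_0'\to0$. Fix $t_1\ge1$ such that $A\ge\frac34$ and $|t\kappa_0'|\le\frac14$ for $t\ge t_1$. Take a smooth nonincreasing $\xi$, equal to $1$ on $[0,t_1]$ and to $0$ for large $t$, with $(2-\kappa_0)|t\xi'|\le\frac14$. With $\gamma:=1-d(p-1)$, define $y$ by
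\[
y=t^2\ \text{ on }[0,t_1],\qquad\kappa=2\xi+(1-\xi)(\kappa_0+\delta t^\gamma).
\]

For $t\le t_1$ and $z<1$ we have $\T U_0\ge2(1-z)+6zA$ and $|\p_tU_0|\le t\,\T U_0$.

For $t_1\le t<T_\delta$, the quantities $\delta t^\gamma$ and $\kappa$ are bounded, and $y$ is comparable to $t^{1-d}$, uniformly in $\delta$. For small $\delta$ we also have $t\kappa'\ge-1$. Hence
\[
t\kappa'+\kappa^2-\kappa+2nA^2\ge1,\qquad\kappa-\kappa_0\ge\min\{\tfrac32,\delta t^\gamma\}\ge c\,\delta t^\gamma .
\]
For $z<1$ this gives
\[
|\p_tU_0|\le Ct^{-d},\qquad\T U_0\ge c\,\delta t^{-dp}+c\,(1-z)\,t^{-d-1}.
\]

Let $U$ be the convolution of $U_0$ in $x$ with a smooth probability density supported in $\{|x|\le\ell\}$. Then $U$ is smooth in $x$, and $U_t$ and $\T U$ are continuous, so $U\in C^2$. Jensen's inequality gives \eqref{b1}. Since $1-z\ge\ell/\rho$ on $\C_{r+\ell}$, we also get \eqref{b2}.
\end{proof}

\begin{cor}\label{cor}
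Let $n\ge2$ and $m\ge0$.
\begin{enumerate}[label=(\roman*)]
\item For every $p>1$ there are nonzero $f,g\in C_0^\infty(\R^n)$ such that, for all $\e\in(0,1]$, problem \eqref{eq} has a global weak solution which vanishes for $t\ge\frac1{16}$.
\item For $p>p_T(n,m)$, the vanishing statement in Theorem~\ref{thm1}(i) is false.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Let $E(s)=e^{-1/s}$ for $s>0$ and $E(s)=0$ otherwise. Put $u:=\e E(\frac1{16}-|x|^2-t)$. On its support $E''\ge2E'$ and $0\le E'\le1$. Therefore
\[
\T u=\e\big[(1-4t^{2m}|x|^2)E''+2nt^{2m}E'\big]\ge\e E'\ge|u_t|^p,
\]
and Proposition~\ref{prop} applies.

(ii) Here $\Theta$ is bounded, so $T_\delta=\infty$ for small $\delta$. By \eqref{b1}, a small positive multiple of $U$ is a global supersolution. Apply Proposition~\ref{prop}, with $\eta(t)$ so small that $\widetilde u(t,0)>0$ for $t\ge1$.
\end{proof}

\section{Optimality of the estimate and of the method}

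Let $u_L$ be the solution of $\T u_L=0$ with data $(f,g)$. It is supported in $\C_r$. The next lemma is proved in Appendix~\ref{appB}.

\begin{lem}\label{lem:rad}
As $t\to\infty$, $t^d\p_tu_L(t,x)-V(\sigma,\theta)\to0$ uniformly on the sections of $\C_r$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm2}(ii)]
Fix $L<L_*$ and $\Lambda>1$ with $\Lambda L<L_*$. Put $\delta:=\e^{p-1}$ and $s(t):=\delta\Theta(t)$. We construct a supersolution on $[0,T_\delta)$, where $s<L$.

\emph{The profile.} Given $\eta>0$, choose a smooth function $G$, vanishing near $0$, with
\[
(\Lambda|v|^p-\eta)_+\le G(v)\le\Lambda|v|^p .
\]
Let $\mathcal V(s,\sigma,\theta)$ solve $2\p_s\mathcal V=G(\mathcal V)$ with $\mathcal V|_{s=0}=V$. The solution of $2v'=\Lambda v^p$, $v(0)=V_*$, exists up to $s=L_*/\Lambda>L$. By comparison, $\mathcal V$ is smooth and bounded for $0\le s\le L$.

We have $\mathcal V=V$ where $|V|$ is small, so $\mathcal V-V$ has compact support in $\sigma$. Thus
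\[
\mathcal W(s,\sigma,\theta):=\int_{-r}^\sigma(\mathcal V-V)\,d\sigma'
\]
is bounded together with its derivatives. Moreover $\mathcal W$ and its derivatives in $\sigma$ and $\theta$ are $O(s)$. Define
\[
w:=\chi_1(t)\,\chi_2\big(|x|/\phi(t)\big)\,t^{-d-m}\,\mathcal W(s(t),\sigma,\theta).
\]
Here the smooth cut-off $\chi_1$ vanishes for $t\le1$ and equals $1$ for $t\ge2$, while $\chi_2$ vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$.

\emph{The error.} Let $t$ be large. In $\T w$ the terms with $\mathcal W_{\sigma\sigma}$ cancel. The coefficient of $\mathcal W_\sigma$ is
\[
(m+1)(n-1)\,t^{-d-1}\big(\phi/|x|-1\big),
\]
which is $O(t^{-d-m-2})$ on the support of $\mathcal W_\sigma$. On that support $\chi_2=1$. Therefore
\[
\T w=2t^{-d}s'\,\mathcal W_{s\sigma}+O\Big(t^{-d-m}\big(t^{-2}s+t^{-1}s'+(s')^2\big)\Big).
\]
We have $s'=\delta t^{-d(p-1)}$ and $s\le s'\,t\log t$. Together with Lemma~\ref{lem:rad}, this gives
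\[
\T w=\delta t^{-dp}\big(G(\mathcal V)+o(1)\big),\qquad\p_t(u_L+w)=t^{-d}\big(\mathcal V+o(1)\big)
\]
as $t\to\infty$, uniformly for $\e\le1$, $t<T_\delta$ and $(t,x)\in\C_r$. On bounded time intervals, $w=O(\delta)$ in $C^2$. Hence there are $t_2$ and $C_2$, depending on $\eta$ but not on $\e$, such that on $\C_r$
\begin{equation}\label{err}
\T w-\delta\Lambda|\p_t(u_L+w)|^p\ge-2\eta\,\delta(1+t)^{-dp}-C_2\,\delta\,\mathbf 1_{\{t\le t_2\}} .
\end{equation}
Outside $\C_r$ the left side vanishes.

\emph{The supersolution.} Let $U$ be given by Lemma~\ref{lem:bar}, and put $u:=\e(u_L+w+\iota U)$ with $\iota>0$. Since $|x+y|^p\le\Lambda|x|^p+C_\Lambda|y|^p$ for real $x,y$,
\[
\e^{-1}(\T u-|u_t|^p)\ge\T w-\delta\Lambda|\p_t(u_L+w)|^p+\iota\T U-C_\Lambda\iota^p\delta|U_t|^p .
\]
For small $\iota$, the last two terms sum to at least $\frac\iota2\T U$, by \eqref{b1}. Next we choose $\eta$ small, and then $\e$ small. By \eqref{b2} and \eqref{err}, $u$ is then a supersolution.

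Proposition~\ref{prop} provides a weak solution $\widetilde u_\e$ on $[0,T_\delta)$ in $\C_{r'}$, and $\e^{p-1}\Theta(T_\delta)=L$. By \eqref{Lp},
\[
\limsup_{\e\to0}\ \e^{-1}\int_0^{t_0}\!\!\int|\p_t\widetilde u_\e|^p\,dxdt\le C(t_0,L)\,\iota .
\]
A diagonal choice with $L\to L_*$, $t_0\to\infty$ and $\iota\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
For $v$ supported in $\C_r$, set
\[
\mathcal L(v,\Psi):=\iint\big(v\,\D\Psi-|v|^p\Psi\big)\,dxdt-\e\,\mathcal I(\Psi).
\]
By Fubini's theorem, \eqref{weak} says that $\mathcal L(u_t,\Psi)=0$. This proves the necessity of \eqref{crit}. Assume now \eqref{crit}, and fix $T'<T''<T$.

\emph{A weak supersolution.} Let $\psi_0(t)=e^{-1/(T''-t)}$ for $t<T''$ and $\psi_0(t)=0$ otherwise. Let $\Psi_0\ge0$ be $\psi_0(t)$ times a cut-off in $x$ equal to $1$ near $\{|x|\le r+\phi(T'')\}$. Consider the reflexive space
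\[
X:=L^p\big(\C_r\cap\{t<T''\},\ \psi_0\,dxdt\big),
\]
and the convex cone $\mathcal P$ generated by $\Psi_0$ and the nonnegative elements of $C_0^\infty([0,T'')\times\R^n)$.

For $\Psi\in\mathcal P$, the functional $\mathcal L(\cdot,\Psi)$ is concave and continuous on $X$. Maximizing pointwise over $|v|\le i$ and letting $i\to\infty$, we see that its supremum is $\mathcal J_r(\Psi)-\e\mathcal I(\Psi)\ge0$. On $\C_r$ we have $\D\Psi_0=-\psi_0'$, and $\psi_0'/\psi_0\in L^{p'}(\psi_0\,dt)$. So the sets $\{\mathcal L(\cdot,\Psi_0)\ge-\eta\}$ are bounded in $X$, hence weakly compact.

Let $\Psi_1,\dots,\Psi_J\in\mathcal P$ and $\eta>0$. We claim that some $v\in X$ has $\mathcal L(v,\Psi_j)\ge-\eta$ for all $j=0,\dots,J$. If not, the point $(-\eta,\dots,-\eta)$ lies outside the convex set
\[
\{\xi\in\R^{J+1}:\ \text{for some }v\in X,\ \xi_j\le\mathcal L(v,\Psi_j)\text{ for all }j\}.
\]
Separation gives weights $c_j\ge0$ with sum $1$ such that $\sup_v\mathcal L(v,\sum c_j\Psi_j)\le-\eta$. This is a contradiction, and the claim follows.

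By the finite intersection property, some $v\in X$ satisfies $\mathcal L(v,\Psi)\ge0$ for all $\Psi\in\mathcal P$. Thus $\e f+\int_0^tv\,ds$ is a weak supersolution on $[0,T'')$.

\emph{Regularization.} Fix $r''\in(r,r')$. Mollify this supersolution in $x$ at a small scale. By Jensen's inequality we obtain a weak supersolution $u$ with continuous $\Delta u$, whose data $(f_1,g_1)$ are close to $(\e f,\e g)$ in $C^2$.

Take $0\le\chi\in C_0^\infty(\{|x|<r''\})$ equal to $1$ on the supports of $f_1$ and $g_1$. For $t<0$ extend $u$ by
\[
f_1+tg_1+t^2\chi\,\sup\big(|\Delta f_1|+|g_1|^p\big).
\]
Then, in the sense of distributions on $(-1,T'')\times\R^n$,
\[
u_{tt}\ge|t|^{2m}\Delta u+|u_t|^p-C\max\{-t,0\}.
\]
The initial terms from the two sides of $t=0$ cancel here.

Now mollify in time, averaging over $(t-h,t)$ with $h$ small. We use Jensen's inequality again, and the uniform continuity of $|t|^{2m}$. For any $\eta>0$ we obtain in this way a smooth function $\bar u$ on $[0,T']\times\R^n$, supported in $\C_{r''}$, with
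\[
\T\bar u-|\bar u_t|^p\ge-\eta,
\]
whose data are within $\eta$ of $(\e f,\e g)$ in $C^2$.

\emph{Conclusion.} Let $\vartheta:=\e'/\e<1$. Let $P$ be the function, affine in $t$, for which $\vartheta\bar u+P$ has data $(\e'f,\e'g)$. It is supported in $\C_{r''}$, and $|\T P|+|P_t|\le C\eta$. Take $U$ from Lemma~\ref{lem:bar} for the radii $r''<r'$, with $\delta$ fixed and so small that $T_\delta>T$.

By convexity, $|\vartheta x+y|^p\le\vartheta|x|^p+(1-\vartheta)^{1-p}|y|^p$. Hence $\widehat u:=\vartheta\bar u+P+\iota U$ satisfies, for $\eta\le1$,
\[
\T\widehat u-|\widehat u_t|^p\ge\iota\T U-C\iota^p|U_t|^p-C\eta\,\mathbf 1_{\C_{r''}} .
\]
By \eqref{b1} and \eqref{b2}, the right side is nonnegative if we choose first $\iota$ and then $\eta$ small. Proposition~\ref{prop} gives the required solution.
\end{proof}

\section*{Appendices}
\appendix

\section{Formulas for the function $\K$}\label{appA}

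The following facts are consequences of \cite[Sections 9.6 and 9.7]{AS}. Recall that $0<\nu\le\frac12$.

\begin{itemize}
\item By 9.6.2 and 9.6.10,
\begin{equation}\label{A1}
\K(z)=\mathcal A(z)-z^{2\nu}\mathcal B(z),\qquad\mathcal A(z)=\Gamma(1-\nu)(z/2)^\nu I_{-\nu}(z).
\end{equation}
Here $\mathcal A$ and $\mathcal B$ are even and entire, $\mathcal A(0)=1$, and $\mathcal B(0)=2^{-2\nu}\Gamma(1-\nu)/\Gamma(1+\nu)$. Together with Bessel's equation, this gives \eqref{k1}.

\item By 9.6.23 with order $-\nu$, there is a probability measure $\pi_1$ on $[1,\infty)$ such that
\begin{equation}\label{A2}
\K(z)=\int e^{-z\tau}d\pi_1(\tau),\qquad\operatorname{Re}z\ge0 .
\end{equation}
For $m>0$ its density is a multiple of $(\tau^2-1)^{-\nu-1/2}$. For $m=0$ we have $\K(z)=e^{-z}$ and $\pi_1=\delta_1$.

\item By 9.6.18, there is a probability measure $\pi_0$ on $[-1,1]$ such that
\begin{equation}\label{A3}
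\mathcal A(is)=\int e^{is\tau}d\pi_0(\tau).
\end{equation}
For $m>0$ its density is a multiple of $(1-\tau^2)^{-\nu-1/2}$. For $m=0$ we have $\pi_0=\frac12(\delta_1+\delta_{-1})$.

\item By 9.7.2 and 9.7.4, as $|z|\to\infty$ with $|\arg z|\le\pi$, both $\K(z)$ and $-\K'(z)$ equal $c_*z^{-\mu}e^{-z}(1+O(1/z))$. These expansions may be differentiated, and they give \eqref{k2}.
\end{itemize}

\section{Proof of Lemma~\ref{lem:rad}}\label{appB}

Write $\rho=|\xi|$. The functions $\K(\pm i\rho\phi(t))$ solve $y''+\rho^2t^{2m}y=0$. So $\widehat u_L$ is a combination of them, with coefficients that are linear combinations of $\widehat f$ and $\rho^{-2\nu}\widehat g$. By Appendix~\ref{appA},
\[
\p_t\widehat u_L(t,\xi)=t^{m/2}\sum_\pm e^{\mp i\rho\phi}\,c_\pm(\xi)\,B_\pm(\rho\phi).
\]
Here $c_\pm$ are linear combinations of $\rho^{1-\mu}\widehat f$ and $\rho^\mu\widehat g$. The functions $B_\pm(z)$ are symbols of order $0$ for $z\ge1$, tend to $1$ at infinity, and are $O(z^{-\mu})$ for $z\le1$.

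Suppose that $|x|\le\phi/2$. The frequencies $\rho\le2/\phi$ contribute $O(t^{m/2}\phi^{-n-\mu})$ to $\p_tu_L$. So do the frequencies $\rho\ge1/\phi$, after a smooth cut-off and $n+2$ integrations by parts in $\rho$, because $|x\cdot\omega\mp\phi|\ge\phi/2$. Since $t^d$ is a constant multiple of $t^{-m/2}\phi^{\frac{n-1}2}$, we get $t^d\p_tu_L\to0$ uniformly in this region.

Suppose that $\phi/2\le|x|\le\phi+r$. For $c=c_\pm$ and any $N$, stationary phase on the sphere gives
\begin{multline*}
(\rho|x|)^{\frac{n-1}2}\int_{S^{n-1}}e^{i\rho x\cdot\omega}c(\rho\omega)\,d\omega\\
=\sum_\pm C_\pm e^{\pm i\rho|x|}c(\pm\rho\theta)+O\Big(\frac{\rho^\mu(1+\rho)^{-N}}{1+\rho|x|}\Big).
\end{multline*}
We insert this in the Fourier inversion formula and use dominated convergence in $\rho$. Uniformly in the region, we obtain
\[
t^d\p_tu_L=\big(\phi/|x|\big)^{\frac{n-1}2}\Big[V^\flat(\phi-|x|,\theta)+V^\sharp(\phi+|x|,\theta)\Big]+o(1).
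\]
Here $V^\flat$ and $V^\sharp$ are one-dimensional Fourier transforms of $L^1$ functions that depend continuously on $\theta$. They are therefore continuous and tend to zero at infinity, uniformly in $\theta$. Combining the two regions, we see that $t^d\p_tu_L-V^\flat(\sigma,\theta)\to0$ uniformly on the sections of $\C_r$.

It remains to identify $V^\flat$. For $u_L$ the Wronskian $W$ is constant. By \eqref{half} and \eqref{data},
\[
\int\p_tu_L\,\Psi_j\,dx\to\int_{S^{n-1}}\!\int_{-r}^\infty Ve^{-j\sigma}\beta\,d\sigma d\omega .
\]
By Lemma~\ref{lem:Psi}(i), the same limit holds with $V^\flat$ in place of $V$. Since $j\ge1$ and $\beta>0$ are arbitrary, the Weierstrass theorem gives $V^\flat=V$ for $\sigma\ge-r$. \qed

\end{document}
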